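# Optimal bounds on the Hilbert-space anatomy of localisation protected quantum order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Localisation protected spin-glass order appears on the Hilbert-space graph as a Hamming-distance variance $q^2L^2/4$, where $q$ is the Edwards–Anderson order. Relations between $q$ and the rest of the anatomy have rested on an assumed form of the correlation function. We find the relations that hold without this assumption. The single number $q$ gives an explicit, optimal bound on the entire generating function of Hilbert-space correlations. With $b$ the entropy of a polarised spin, the order $q$, the transverse polarisation $m$ and the fractal exponents in the two natural bases obey $q+m\le1$, $\tau^z\le b(\sqrt q)$ and $\tau^x\le b(\sqrt m)$, and no further constraint. We also show that, to any fixed accuracy, every state has the same Hamming-distance distributions and Shannon dimensions in both bases as a superposition of boundedly many product states. This gives the exact range of those dimensions. Eigenstates of finite-range, fully localised Hamiltonians approximate all allowed values. Finally, we prove that the eigenstates of the non-interacting disordered Ising chain are fractal in both bases, uniformly across its transition.

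## I. Introduction

Many-body localised (MBL) systems fail to thermalise, and their highly excited eigenstates can therefore carry order that equilibrium forbids [1–3]. The simplest example is a disordered Ising chain with $\mathbb Z_2$ symmetry. It has an MBL paramagnet and an MBL spin glass, which numerical studies find to be separated by an ergodic phase once interactions are present [4].

These phases can also be studied on the Hilbert-space graph. There MBL eigenstates are multifractal [5], and the distribution $F(r)$ of the Hamming distance between two configurations drawn from an eigenstate encodes local observables [6, 7]. Roy [8] extended this approach to localisation protected order, showing that the variance of $F(r)$ is exactly proportional to the Edwards–Anderson parameter. He then took $F(r)$ to be a sum of two binomial peaks governed by a single Hilbert-space length, which ties the order to the fractal exponent. He also argued that fractality in one basis forces weak fractality in the conjugate basis.

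Later work has related the moments of $F(r)$ to connected correlators [9] and replaced the single length by a fitted distribution of lengths [10]. Fractal dimensions have been bounded by few-body observables [11], and the trade-off between the size of a set of configurations and its mean Hamming distance is classical [12]. Bounds based on polarisations or on the mean distance say nothing about spin-glass order, however, because $\langle\sigma^z_i\rangle=0$ in a parity eigenstate. We therefore ask exactly what the order implies about the anatomy of an eigenstate.

We obtain four results.

1. The Hamming variance alone bounds the whole generating function of $F(r)$. In particular, order forces fractality (Theorem 1).
2. This bound is optimal, in both bases at once. It gives the complete set of relations between order, polarisation and the two fractal exponents (Theorem 2).
3. The Hamming distributions and Shannon dimensions of any state are reproduced by a few product states (Theorem 3). This gives the complete set of relations for the Shannon dimensions.
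4. Weak fractality in the conjugate basis does not follow from a change of basis. We prove it from the Hamiltonian for the non-interacting chain (Theorem 4).

The first three results concern arbitrary states, so they apply at any interaction strength and energy density.

Section II sets up the model and the diagnostics. Section III proves the bound and its optimality. Section IV contains the reduction to product states and the construction of localised Hamiltonians. Section V treats the non-interacting chain, and Sec. VI concludes.

## II. Model and Hilbert-space structure

### A. Disordered Ising chain

The model of Refs. [4, 8] is the periodic chain

$$H=\sum_{i=1}^L\big[J_i\sigma^z_i\sigma^z_{i+1}+h_i\sigma^x_i+V_i(\sigma^x_i\sigma^x_{i+1}+\sigma^z_i\sigma^z_{i+2})\big].\tag{1}$$

The couplings $J_i,h_i,V_i$ are independent and uniform on $[-W_J,W_J]$, $[-W_h,W_h]$ and $[-W_V,W_V]$. The parity $P=\prod_i\sigma^x_i$ is conserved. For a state $\psi$ we define

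$$q=\frac1L\Big(\sum_{i,j}\langle\sigma^z_i\sigma^z_j\rangle^2\Big)^{1/2},\qquad m^\mu=\frac1L\sum_i\langle\sigma^\mu_i\rangle^2,\qquad m\equiv m^x .\tag{2}$$

The Edwards–Anderson parameter of Ref. [8] is $\chi=Lq^2$. Spin-glass order means that $q$ stays positive as $L\to\infty$.

### B. Hilbert-space structure of eigenstates

For $\mu=x,z$, let $p^\mu(s)$ be the probability of the configuration $s\in\{\pm1\}^L$ in the $\sigma^\mu$-basis. Let $F^\mu(r)$ be the law of the Hamming distance between two independent samples $s,s'$. Their overlap $Q^\mu=s\cdot s'/L=1-2r/L$ satisfies

$$\mathbb E\,Q^\mu=m^\mu,\qquad \mathbb E\,(Q^z)^2=q^2 .$$

Hence $q\ge m^z$. In a parity eigenstate $m^z=0$, and the variance of $F^z$ is $q^2L^2/4$. This is the identity of Ref. [8].

The whole correlation function is encoded in

$$G^\mu(y)=\sum_rF^\mu(r)\,y^r\equiv2^{-Lg^\mu(y)},\qquad 0\le y\le1 .\tag{3}$$

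At $y=0$ this is the inverse participation ratio (IPR), with fractal exponent $\tau^\mu=g^\mu(0)$. With $\kappa=(1-y)/(1+y)$ we can write

$$G=\langle p,\mathcal Kp\rangle,\qquad \mathcal K(s,s')=\prod_i\frac{1+\kappa s_is_i'}{1+\kappa}.\tag{4}$$

The kernel $\mathcal K$ has non-negative entries and is positive semidefinite. In particular $G$ is convex in $p$.

The Shannon dimension is $D^\mu=S(p^\mu)/L\ge\tau^\mu$, with entropies $S$ in bits. A single spin with mean $u$ has entropy

$$b(u)=-\sum_\pm\frac{1\pm u}{2}\log_2\frac{1\pm u}{2}.$$

For comparison, the binomial form of Ref. [8], with length $\xi$, gives $q=\tanh(1/2\xi)$ and hence

$$\tau^z=\log_2\frac{2}{1+q}.\tag{5}$$

We call a set of values *attainable* if it is the limit along a sequence of parity eigenstates with $L\to\infty$. Our constructions first produce states without symmetry. Two extra spins make them real and parity symmetric, like the eigenstates of Eq. (1).

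First, let $|{\pm y}\rangle$ be the eigenstates of $\sigma^y$. The state $(|\psi\rangle|{+y}\rangle+|\psi^*\rangle|{-y}\rangle)/\sqrt2$ is real, and on the original spins it has the same $p^x$ and $p^z$ as $\psi$. Second, the cat state

$$\big(|{\uparrow}\rangle|\psi\rangle+|{\downarrow}\rangle P|\psi\rangle\big)/\sqrt2\tag{6}$$

has even parity. Its $p^z$ is an equal mixture of two mirror copies of that of $\psi$. Its $p^x$ is that of $\psi$ with a parity bit appended. Each step changes $q,m,\tau^\mu,D^\mu$ by $O(1/L)$, and neither increases $G^\mu(y)$.

## III. Hilbert-space correlations and quantum order

### A. A bound at all Hilbert-space scales

For $u\in[-1,1]$, define $t\in[-1,1]$ and the function $\phi$ by

$$u=\frac{(1+\kappa)t}{1+\kappa t^2},\qquad \phi(y,u^2)=\log_2\frac{(1+\kappa)(1+\kappa t^2)}{(1+\kappa t)^{1+u}(1-\kappa t)^{1-u}},\tag{7}$$

with $0^0=1$. The map $t\mapsto u$ is odd and increasing, and

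$$1\pm u=\frac{(1\pm t)(1\pm\kappa t)}{1+\kappa t^2}.\tag{8}$$

Setting $\kappa=1$ gives $\phi(0,u^2)=b(u)$.

The first relation in Eq. (7) makes the second stationary in $t$ at fixed $u$. Therefore

$$\frac{\partial\phi}{\partial(u^2)}=-\frac{\operatorname{artanh}(\kappa t)}{t}\,\frac{1+\kappa t^2}{(1+\kappa)\ln2}.$$

This is non-positive and non-increasing in $|t|$. So $\phi$ is concave and non-increasing in its second argument. At $y=0$, concavity gives

$$1-q\le b(\sqrt q)\le1-\frac{q}{2\ln2}.\tag{9}$$

**Theorem 1.** *For every state of $L$ spins and every $y\in[0,1]$,*

$$g^z(y)\le\phi\big(y,(q-2L^{-1/3})_+\big)+L^{-1/3},\qquad g^x(y)\le\phi(y,m).\tag{10}$$

*Moreover $q+m\le1+3L^{-1/3}$.*

Here $(a)_+=\max(a,0)$. The difficulty is that $q>0$ does not tell us that the state has just two branches. Conditioning on one spin and using subadditivity of entropy gives only $\tau^z\le b(q)+1/L$. That is a deficit of order $q^2$, whereas the theorem gives one of order $q$.

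We separate the branches with a version of the pinning lemma [13], whose use for quantum states goes back to Ref. [14]. Below, $\|\cdot\|_F$ is the Frobenius norm.

**Lemma 1.** *Let $\mathcal B$ be $\{z\}$ or $\{x,z\}$, and let $\epsilon\ge L^{-1/2}$. One can measure $k\le\epsilon^{-2}$ spins, each in a basis from $\mathcal B$, with the following result. If $T$ is the outcome and $\Gamma^\mu_T$ is the covariance matrix of the $\sigma^\mu_i$ in the resulting state $\psi_T$, then*

$$\mathbb E\|\Gamma_T^\mu\|_F^2\le2\epsilon^2L^2\quad\text{for all }\mu\in\mathcal B .$$

*Proof.* We measure spins one at a time and track

$$\Phi=\frac1L\,\mathbb E\sum_i\big(\langle\sigma^x_i\rangle_T^2+\langle\sigma^z_i\rangle_T^2\big)\in[0,1].$$

Measuring $\sigma^\mu_j$ on a new spin raises the term $i=j$ to its maximum, 1. For $i\ne j$ both expectation values are preserved on average, so their mean squares cannot decrease. The mean square of $\langle\sigma_i^\mu\rangle$ increases by $\mathbb E[(\Gamma^\mu_{ij})^2/\Gamma^\mu_{jj}]\ge\mathbb E(\Gamma^\mu_{ij})^2$, where $0/0$ is read as $0$.

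Spins already measured have no covariance with other spins. So if $\mathbb E\sum_{i\ne j}(\Gamma^\mu_{ij})^2>\epsilon^2L^2$ for some $\mu\in\mathcal B$, a new measurement raises $\Phi$ by more than $\epsilon^2$. This can happen at most $\epsilon^{-2}$ times. The diagonal entries contribute at most $L\le\epsilon^2L^2$. ∎

*Proof of Theorem 1.* Work in either basis, and put $u_i=\langle\sigma^\mu_i\rangle$. Let $t_i$ correspond to $u_i$ under Eq. (7), and let $\nu$ be the product measure with means $t_i$. The Cauchy–Schwarz inequality for $\mathcal K$ gives

$$G\ge\frac{\langle p,\mathcal K\nu\rangle^2}{\langle\nu,\mathcal K\nu\rangle}=\frac{\big[\mathbb E_p\prod_i(1+\kappa t_is_i)\big]^2}{\prod_i(1+\kappa)(1+\kappa t_i^2)}.$$

By Jensen's inequality the numerator is at least $\prod_i(1+\kappa t_i)^{1+u_i}(1-\kappa t_i)^{1-u_i}$. Concavity of $\phi$ then gives

$$g^\mu(y)\le\frac1L\sum_i\phi(y,u_i^2)\le\phi(y,m^\mu).\tag{11}$$

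This proves the bound on $g^x$.

Next apply Lemma 1 with $\mathcal B=\{z\}$ and $\epsilon=L^{-1/3}$, so that $k\le L^{2/3}$. Let $w_T$ be the probability of $T$, and let $u_T$ be the vector of $\sigma^z$-means in $\psi_T$. The matrix $\langle\sigma^z_i\sigma^z_j\rangle$ equals $\mathbb E(u_Tu_T^\top+\Gamma^z_T)$. Taking its Frobenius norm gives

$$q\le\mathbb E\,m^z_T+\sqrt2\,\epsilon.\tag{12}$$

Since $p^z=\sum_Tw_Tp^z_T$ and $\mathcal K$ has non-negative entries, $G^z\ge\sum_Tw_T^2G^z_T=\mathbb E[w_TG_T^z]$. Jensen's inequality, the bound $S(T)\le k$ and Eq. (11) give

$$g^z(y)\le\frac kL+\mathbb E\,\phi(y,m^z_T)\le\frac kL+\phi(y,\mathbb E\,m^z_T).$$

Together with Eq. (12), this is the bound on $g^z$.

Finally, Jensen's inequality on the unmeasured spins gives $m\le\mathbb E\,m^x_T+k/L$. Adding Eq. (12) and using $m^x_T+m^z_T\le1$ proves the last claim. ∎

In the thermodynamic limit, every ordered eigenstate of Eq. (1) is thus fractal:

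$$1-\tau^z\ \ge\ 1-b(\sqrt q)\ \ge\ \frac{q}{2\ln2}.\tag{13}$$

This constrains a transition into an ergodic phase with $\tau^z=1$. A jump in $q$ forces a jump in $\tau^z$. If $1-\tau^z$ vanishes as a power, $q$ vanishes at least as fast.

The limiting bound also holds when $G^z$ and $\chi$ are averaged over eigenstates and disorder. Indeed, if $\bar q^{\,2}=\mathbb E\,q^2$ and $0<\epsilon<\bar q$, then $q>\bar q-\epsilon$ with probability at least $\epsilon^2$. We apply Theorem 1 on that event.

### B. Optimality and the range of the fractal exponents

**Theorem 2.** *(a) Let $q,m\ge0$ and $q+m\le1$. There are parity eigenstates whose order and polarisation tend to $q$ and $m$, and for which*

$$g^z(y)\to\phi(y,q),\qquad g^x(y)\to\phi(y,m)\qquad\text{for all }y\in[0,1].$$

*(b) Non-negative values $(q,m,\tau^z,\tau^x)$ are attainable if and only if*

$$q+m\le1,\qquad\tau^z\le b(\sqrt q),\qquad\tau^x\le b(\sqrt m).\tag{14}$$

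*Proof.* In one basis the extremal distributions are Hamming spheres. The task is to flatten a state in two incompatible bases at once.

*Step 1: spheres.* Let $p$ be uniform on the sphere $\Sigma=\{s:\sum_is_i=uL\}$. Let $\nu$ be the product measure with mean $t$ given by Eq. (7). Then $p\le\nu/\nu(\Sigma)$, so $G\le\langle p,\mathcal K\nu\rangle/\nu(\Sigma)$. The standard lower bound on a binomial coefficient gives

$$\nu(\Sigma)\ge\frac1{L+1}\prod_\pm\Big(\frac{1\pm t}{1\pm u}\Big)^{L(1\pm u)/2}.$$

Using Eq. (8), we find $G\le(L+1)2^{-L\phi(y,u^2)}$. By convexity of $G$, any permutation-invariant law supported on $|\sum_is_i|\le u_0L$, with $u_0\le1$, satisfies

$$G(y)\le(L+1)\,2^{-L\phi(y,u_0^2)}.\tag{15}$$

*Step 2: cutting off both magnetisations.* Let $X,Y,Z$ be the magnetisations per spin, and let

$$\rho=\Big(\frac{1+\sqrt m\,\sigma^x+\sqrt q\,\sigma^z}{2}\Big)^{\otimes L}.$$

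Fix $\eta>0$. Let $\mathcal S$ be the spectral subspace on which $X^2+Y^2+Z^2\le q+m+\eta^2$. It is invariant under $X$, $Z$ and permutations. Within $\mathcal S$, let $\Pi_z$ project onto $|Z|>\sqrt q+\eta$, and let $\Pi_x$ project onto $|X|>\sqrt m+\eta$. By Chebyshev's inequality, the weight of $\rho$ on $\mathcal S$ tends to 1, and its weights on $\Pi_z$ and $\Pi_x$ tend to 0.

We claim that $\|\Pi_z\Pi_x\|\to0$. Consider the $C^*$-algebra of bounded sequences of operators on the spaces $\mathcal S$, indexed by $L$, modulo sequences that tend to zero in norm. There $X$ and $Z$ commute, since $\|[X,Z]\|\le2/L$. Their joint spectrum lies in the disc $x^2+z^2\le q+m+\eta^2$.

Choose a continuous $f_z$ that equals 1 for $|z|\ge\sqrt q+\eta$ and vanishes for $|z|\le\sqrt q+0.8\eta$. Define $f_x$ likewise. Wherever $f_z(z)f_x(x)\ne0$ we have $x^2+z^2>q+m+1.28\eta^2$, so the product vanishes on the disc. Hence $\|\Pi_z\Pi_x\|\le\|f_z(Z)f_x(X)\|\to0$ on $\mathcal S$, as claimed.

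Let $\Pi$ project onto the common kernel of $\Pi_z$ and $\Pi_x$ in $\mathcal S$. The nonzero spectrum of $\Pi_z+\Pi_x$ is bounded below by $1-\|\Pi_z\Pi_x\|$, so

$$1_{\mathcal S}-\Pi\le\frac{\Pi_z+\Pi_x}{1-\|\Pi_z\Pi_x\|}.$$

It follows that $\operatorname{Tr}\rho\Pi\to1$. The state $\omega=\Pi\rho\Pi/\operatorname{Tr}\rho\Pi$ therefore approaches $\rho$ in trace norm. It is permutation invariant and obeys both cutoffs exactly. Its diagonals satisfy Eq. (15), with $u_0=\min(1,\sqrt q+\eta)$ in the $\sigma^z$-basis and $u_0=\min(1,\sqrt m+\eta)$ in the $\sigma^x$-basis.

*Step 3: a pure state.* Diagonalise $\omega=\sum_k\omega_k|v_k\rangle\langle v_k|$. Put $\psi=\sum_k\sqrt{\omega_k}\,e^{i\theta_k}v_k$, with independent uniform phases. Then $\mathbb E|\psi\rangle\langle\psi|=\omega$, and in either basis

$$\mathbb E\,p(s)p(s')\le\omega_{ss}\omega_{s's'}+|\omega_{ss'}|^2\le2\,\omega_{ss}\omega_{s's'}.$$

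By Markov's inequality and a union bound, some choice of phases satisfies

$$F^\mu_\psi(r)\le16(L+1)F^\mu_\omega(r)\ \text{ for all }r,\mu,\qquad\big\langle(Z-\sqrt q)^2+(X-\sqrt m)^2\big\rangle_\psi\to0 .$$

The first property gives $g^\mu(y)\ge\phi(y,u_0^2)-o(1)$, with the values of $u_0$ above. The second gives $q_\psi\ge m^z_\psi\ge\langle Z\rangle^2=q-o(1)$, and likewise $m_\psi\ge m-o(1)$.

Since $b$ is strictly decreasing on $[0,1]$, Theorem 1 at $y=0$ supplies the opposite bounds $q_\psi\le(\sqrt q+\eta)^2+o(1)$ and $m_\psi\le(\sqrt m+\eta)^2+o(1)$. Now let $\eta\to0$ slowly with $L$, and form the cat state (6). The lower bounds on $g^\mu$ survive, and Theorem 1 gives matching upper bounds. This proves (a).

*Step 4: smaller exponents.* Necessity in (b) is Theorem 1. The attainable set is closed, so for sufficiency we may assume $\tau^z<b(\sqrt q)$ and $\tau^x<b(\sqrt m)$.

Let $\psi_z$ be a product state with $\lfloor\tau^zL\rfloor$ spins polarised along $\sigma^y$ and the rest along $\sigma^z$. Its IPR is $2^{-\lfloor\tau^zL\rfloor}$ in the $\sigma^z$-basis and $2^{-L}$ in the $\sigma^x$-basis. Define $\psi_x$ in the same way with $x$ and $z$ exchanged. Take $\psi$ from Step 3, before forming the cat, and normalise

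$$\psi+L^{-1}(\psi_z+\psi_x).$$

This changes $q$, $m^z$ and $m$ by $O(1/L)$. The fourth root of the IPR is a norm. In the $\sigma^\mu$-basis the term $L^{-1}\psi_\mu$ is exponentially larger in this norm than the other two terms, so it fixes the exponent. Forming the cat state completes the proof. ∎

Equation (5) is thus one curve inside a full region. At $q=1/2$ it gives $\tau^z\approx0.415$, while the allowed range runs from $0$ to about $0.601$.

The inference in Ref. [8] that $0<\tau^z<1$ forces $\tau^x<1$ also fails in general. Take the product state with Bloch vector $(0,\sqrt{1-q},\sqrt q)$ on every site, and form its cat. Its $F^z$ has two binomial peaks and it obeys Eq. (5), yet $\tau^x\to1$.

## IV. Hilbert-space correlations and entanglement

### A. Reduction to a few product states

Step 4 shows that the IPR can be set by a component of vanishing weight. The Shannon dimensions are insensitive to such components, and they obey further constraints. These follow from a general structure theorem. Let $d(F,F')$ be the Wasserstein distance between the laws of $r/L$, that is, the $L^1$ distance between their distribution functions.

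**Theorem 3.** *For every state $\psi$ and every $K=2^n$ with $n<L$, there is an equal-weight superposition $\tilde\psi$ of $K$ orthogonal product states such that, for both $\mu=x$ and $\mu=z$,*

$$d(F^\mu_\psi,F^\mu_{\tilde\psi})+|D^\mu_\psi-D^\mu_{\tilde\psi}|\le C\big(K^{-1/2}+L^{-1/5}+n/L\big).\tag{16}$$

*The constant $C$ is absolute.*

The entanglement entropy of $\tilde\psi$ across any cut is at most $\log_2K$. So these diagnostics, even taken together, cannot distinguish volume-law from bounded entanglement.

For one classical measure, approximation by a bounded mixture of product measures is known [15]. The new point is that the same product states can match two non-commuting bases and both entropies. This rests on the following exact statement. It refines, for qubits, the additivity of entropic uncertainty relations [16].

**Lemma 2.** *For every state there are independent random points $(x_i,z_i)$ in the unit disc such that*

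$$\mathbb Ex_i=\langle\sigma^x_i\rangle,\quad\mathbb Ez_i=\langle\sigma^z_i\rangle,\quad\sum_i\mathbb E\,b(x_i)=LD^x,\quad\sum_i\mathbb E\,b(z_i)=LD^z .$$

*Proof.* Use the chain rule in opposite orders for the two bases:

$$LD^z=\sum_iA_i,\quad A_i=S(\sigma^z_i\,|\,\sigma^z_{<i}),\qquad LD^x=\sum_iB_i,\quad B_i=S(\sigma^x_i\,|\,\sigma^x_{>i}).$$

Fix $i$, and put $\bar x=\langle\sigma^x_i\rangle$ and $\bar z=\langle\sigma^z_i\rangle$. Let $\mathcal C$ be the set of pairs $(\mathbb E\,b(z),\mathbb E\,b(x))$ over all laws on the disc with mean $(\bar x,\bar z)$. This set is convex, and it suffices to show that it contains $(A_i,B_i)$.

The observables $\sigma^z_{<i}$ and $\sigma^x_{>i}$ act on different spins and can be measured together. Doing so leaves spin $i$ with random Bloch components $(x',z')$ of mean $(\bar x,\bar z)$. Put $A'=\mathbb E\,b(z')$ and $B'=\mathbb E\,b(x')$. Conditioning reduces entropy, so

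$$(A_i,B_i)\in[A',b(\bar z)]\times[B',b(\bar x)].$$

We show that all four corners of this rectangle lie in $\mathcal C$. The corner $(A',B')$ does so by construction. The corner $(b(\bar z),b(\bar x))$ comes from a point mass.

For $(A',b(\bar x))$, consider laws on the chord $x=\bar x$ with mean $\bar z$. Mixing the point mass with the law on the two endpoints gives every value of $\mathbb E\,b(z)$ between $b(\sqrt{1-\bar x^2})$ and $b(\bar z)$. The function $x\mapsto b(\sqrt{1-x^2})$ is convex on $[-1,1]$; it is the entanglement of formation at concurrence $|x|$ [17]. Hence

$$A'\ge\mathbb E\,b\big(\sqrt{1-x'^2}\big)\ge b\big(\sqrt{1-\bar x^2}\big),$$

and this corner lies in $\mathcal C$. The fourth follows by symmetry. ∎

*Proof of Theorem 3.* Apply Lemma 1 with $\mathcal B=\{x,z\}$ and $\epsilon=L^{-2/5}$, so that $k/L\le L^{-1/5}$. The mixture of the states $\psi_T$ agrees with $\psi$ on the unmeasured spins. Its overlap laws are therefore within $O(k/L)$ of those of $\psi$. Since $S(T)\le k$, we also have $|D^\mu_\psi-\mathbb ED^\mu_{\psi_T}|\le2k/L$.

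Fix a basis and two independent outcomes $T,T'$, with mean vectors $u,u'$ and covariances $\Gamma,\Gamma'$. The overlap between samples from $\psi_T$ and $\psi_{T'}$ has mean $u\cdot u'/L$ and variance

$$L^{-2}\big(\operatorname{Tr}\Gamma\Gamma'+u^\top\Gamma'u+u'^\top\Gamma u'\big).$$

By Lemma 1 this variance averages to $O(\epsilon)$. So the law of $Q^\mu$ in $\psi$ is within $O(L^{-1/5})$ of the law of $u\cdot u'/L$.

Now define a random product state. Draw $T$, then draw the points $(x_i,z_i)$ that Lemma 2 assigns to $\psi_T$. Complete each to a unit Bloch vector with a $\sigma^y$-component. The mean Shannon dimension of this product state is $\mathbb ED^\mu_{\psi_T}$.

Measure two independent such states. Given $T$ and $T'$, the products $s_is_i'$ are independent with means $u_iu_i'$. The overlap is therefore within $L^{-1/2}$ of $u\cdot u'/L$ in root mean square. The random product state thus reproduces all four diagnostics to $O(L^{-1/5})$.

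Draw $K$ independent copies. Their average Shannon dimension has variance at most $1/K$. The overlap distribution function of their uniform mixture is an average over $K^2$ pairs, and disjoint pairs are independent. At each point it therefore has bias at most $1/K$ and variance $O(1/K)$. The four sampling errors have total expectation $O(K^{-1/2})$. Fix a realisation for which their total is no larger.

Finally, overwrite the first $n$ spins of copy number $a$ by the binary digits of $a$, and superpose the copies with equal weights. The labels are orthogonal, so the reduced state of the other spins is exactly the mixture. The entropy of a mixture of $K$ laws exceeds their mean entropy by at most $n$ bits. This step therefore changes each diagnostic by $O(n/L)$. ∎

### B. The range of the Shannon dimensions

**Corollary.** *Non-negative values $(q,m,D^z,D^x)$ are attainable if and only if there is a random point $(x,z)$ in the unit disc with*

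$$D^z=\mathbb E\,b(z),\qquad D^x=\mathbb E\,b(x),\qquad q\le\mathbb Ez^2,\qquad m\le\mathbb Ex^2 .\tag{17}$$

*Proof.* For necessity, take the random product state of the last proof at a uniformly random site. Up to errors that vanish as $L\to\infty$, the two equalities hold, and in the $\sigma^z$-basis

$$q^2=\mathbb E(u\cdot u'/L)^2\le(\mathbb E|u|^2/L)^2\le(\mathbb Ez^2)^2 .$$

Likewise $m=\mathbb E\,u\cdot u'/L\le\mathbb Ex^2$ in the $\sigma^x$-basis. Laws on the disc form a compact set, so we can pass to a limit.

For sufficiency, choose fixed points $(x_i,z_i)$ whose empirical law tends to the given one. Multiply each $z_i$ by an independent random sign of mean $(q/\mathbb Ez^2)^{1/2}$. Multiply each $x_i$ by one of mean $(m/\mathbb Ex^2)^{1/2}$, reading $0/0$ as $0$. The entropies are unchanged. The overlaps between independent copies concentrate at $q$ and $m$. Apply the last two paragraphs of the preceding proof with $K\to\infty$ slowly, and form the cat state. ∎

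With Eq. (9), the corollary gives

$$m\le D^z\le b(\sqrt q),\qquad q\le D^x\le b(\sqrt m),\qquad D^x+D^z\ge1 .\tag{18}$$

The last inequality is that of Maassen and Uffink [18]. The single point $(\sqrt m,\sqrt q)$ attains both upper bounds. Laws on the two points $(1,0)$ and $(0,1)$ attain each lower bound.

### C. Realisation by localised Hamiltonians

One might expect MBL eigenstates to obey more constraints than general states. For these diagnostics they do not.

**Proposition.** *Each attainable point of Theorem 2(b) or of the Corollary is approximated to any fixed accuracy, on arbitrarily long chains, by a parity eigenstate of a finite-range, $\mathbb Z_2$-symmetric Hamiltonian. This Hamiltonian has strictly local integrals of motion that form a complete set together with $P$. For the Corollary, all eigenstates in their common eigenbasis can be made to approximate the point.*

*Proof.* Take the state $\psi$ constructed above on $\ell$ spins, before forming the cat. In both constructions $m^z_\psi\to q$. Divide the chain into $N$ blocks, each with one reference spin $\sigma_\alpha$ and $\ell$ other spins. Let $\mathcal W$ flip the other spins of a block whenever its reference spin is down. Define

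$$H'=\mathcal W\Big[\sum_\alpha J_\alpha\sigma^z_\alpha\sigma^z_{\alpha+1}+\sum_\alpha H_\alpha\Big]\mathcal W^\dagger .$$

Here $H_\alpha$ acts on the $\ell$ other spins of block $\alpha$. It has simple spectrum and has $\psi$ as an eigenvector.

Since $P=\mathcal W(\prod_\alpha\sigma^x_\alpha)\mathcal W^\dagger$, the Hamiltonian is symmetric. Its local integrals of motion are $\sigma^z_\alpha\sigma^z_{\alpha+1}$ and $\mathcal WH_\alpha\mathcal W^\dagger$. One eigenstate is $\mathcal W(\mathrm{cat}\otimes\psi^{\otimes N})$, where the cat is formed from a configuration of the reference spins.

The unitary $\mathcal W$ permutes the basis states in both bases. So the Shannon entropy and $-\log_2\mathrm{IPR}$ equal $N$ times those of $\psi$, plus 1 in the $\sigma^z$-basis and plus $N-1$ in the $\sigma^x$-basis. The $\sigma^x$-means of the non-reference spins are those of $\psi$. By the law of large numbers over blocks, $Q^z$ concentrates at $\pm m^z_\psi+O(1/\ell)$. Taking $\ell$ large proves the first claim.

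For the Corollary, $\psi$ is a superposition of $K$ labelled product states. Multiply its terms by the signs in any row of the $K\times K$ Walsh–Hadamard matrix. Also reverse, in every term, the Bloch vectors on any fixed set of non-label spins. These operations generate an orthonormal basis whose members have the same $m^\mu$ and $D^\mu$ up to $O(\log K/\ell)$. Take it as the eigenbasis of each $H_\alpha$. The computation above then applies to every eigenstate. ∎

Table I collects what the order alone implies.

| Quantity | Binomial form and arguments of Ref. [8] | Exact range at given $q$ |
|---|---|---|
| $\tau^z$ | $\log_2[2/(1+q)]$ | $[0,\,b(\sqrt q)]$ |
| $\tau^x$ | $<1$ for $0<q<1$ | $[0,\,1]$ |
| $\langle r^x\rangle/L=(1-m)/2$ | $1/2$ in the spin glass | $[q/2,\,1/2]$ |
| $D^z$ | not treated | $[0,\,b(\sqrt q)]$ |
| $D^x$ | not treated | $[q,\,1]$ |

*Table I. Hilbert-space diagnostics at given spin-glass order $q$, in the limit $L\to\infty$.*

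## V. Fractality in the non-interacting chain

By Theorem 2, weak fractality in the conjugate basis has to be derived from the Hamiltonian. We do this for Eq. (1) at $W_V=0$, where the paramagnet and the spin glass meet at $W_J=W_h$ [1, 2].

**Theorem 4.** *Let $W_V=0$ and $W_J,W_h\in[1/\Omega,\Omega]$. For every $\epsilon>0$ there is $c=c(\epsilon,\Omega)>0$ such that, for large $L$ and with probability at least $1-\epsilon$, every eigenstate satisfies*

$$m\ge c,\qquad c\le D^\mu\le1-c,\qquad\tau^\mu\le1-c\qquad(\mu=x,z).$$

We will find, at a positive density of sites, exact integrals of motion close to $\sigma_i^x$, and others close to $\sigma^z_i\sigma^z_{i+1}$. This requires a single-particle localisation estimate, which we prove by the method of Kunz and Souillard [19].

**Lemma 3.** *Let $A_0$ be the hopping matrix of an open chain of $N$ sites. Suppose its amplitudes $t_j$ are independent, with $|t_j|$ uniform on $[0,W_j]$ and $W_j\in[1/\Omega,\Omega]$. Fix $\lambda_0>0$. Then $\|(\lambda-A_0)^{-1}e_1\|$ is bounded in probability, uniformly in $N$, the $W_j$ and $\lambda\in[\lambda_0,\Omega]$.*

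*Proof.* Put $\zeta_N=0$ and $\zeta_j=t_j^2/(\lambda-\zeta_{j+1})$. The vector $v=(\lambda-A_0)^{-1}e_1$ satisfies $v_1=1/(\lambda-\zeta_1)$ and $v_{j+1}=t_jv_j/(\lambda-\zeta_{j+1})$.

For $j<N$, the density of $\zeta_j$ given $\zeta_{j+1}$ is at most $1/(2|\zeta_j|)$. Together with the recursion, this gives in turn

$$\mathbb P(|\lambda-\zeta_j|<\eta)\le C\eta,\qquad\mathbb P(|\zeta_j|>1/\eta)\le C\eta,\qquad\mathbb P(|\zeta_j|<\eta)\le C\eta^{1/4}.\tag{19}$$

For the last bound, note that $|\zeta_j|<\eta$ requires $t_j^2<\eta^{1/2}$ or $|\lambda-\zeta_{j+1}|>\eta^{-1/2}$.

On $L^2(\mathbb R)$ define a unitary $U$ and contractions $\mathcal T_j$ by

$$(Uf)(\zeta)=\frac{f\big(1/(\lambda-\zeta)\big)}{|\lambda-\zeta|},\qquad(\mathcal T_jf)(\zeta)=\mathbb E\big[|t_j|f(t_j^2\zeta)\big].$$

The recursions give

$$\mathbb E\big[\,|v_j/v_1|\,f(\zeta_1)\,\big|\,\zeta_j\big]=(U\mathcal T_{j-1}\cdots U\mathcal T_1f)(\zeta_j).\tag{20}$$

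We claim that $\|\mathcal T_3U\mathcal T_2U\mathcal T_1\|$ is uniformly less than 1. Represent $f$ by $|\zeta|^{1/2}f(\zeta)$, as a function of $\ln|\zeta|$ on each half-line. Then $\mathcal T_j$ is a translation by $\ln W_j^2$ composed with the Fourier multiplier $\mathcal T_0=(1+2ik)^{-1}$. Plancherel's theorem gives

$$\|f\|^2-\|\mathcal T_jf\|^2=\|f-\mathcal T_0f\|^2=4\|(\mathcal T_0f)'\|^2 .$$

Suppose this loss tends to zero along a bounded sequence of vectors. Since $\|g\|_\infty^2\le\|g\|\|g'\|$, the mass of $f$ escapes to $\zeta=0$ and $\zeta=\infty$. Moreover $\mathcal T_jf$ is asymptotically a bounded dilation of $f$.

If the claim failed, there would be unit vectors $f$, and parameters with $\lambda$ convergent, for which all three losses tend to zero. Then $\mathcal T_1f$ concentrates at $\{0,\infty\}$, so $f_2=U\mathcal T_1f$ concentrates at $\{\infty,\lambda\}$. As the input of $\mathcal T_2$, it also concentrates at $\{0,\infty\}$, and hence at $\infty$ alone. So does $\mathcal T_2f_2$. But then $U\mathcal T_2f_2$ concentrates at $\lambda$, which is impossible for the input of $\mathcal T_3$. This proves the claim.

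The operator in Eq. (20) thus has norm at most $C\theta^j$ for some $\theta<1$. Let $\mathcal E$ be the event that $|\zeta_1|\le R$, $|v_1|\le R$, and $|\zeta_j|\ge\theta^j/R$ for $1<j<N$. By Eq. (19), it has probability at least $1-CR^{-1/4}$.

Take $f=1_{[-R,R]}$ in Eq. (20). The density of $\zeta_j$, restricted to $|\zeta_j|\ge\theta^j/R$, has $L^2$ norm at most $(R/\theta^j)^{1/2}$. The Cauchy–Schwarz inequality gives $\mathbb E[|v_j|1_{\mathcal E}]\le CR^2\theta^{j/2}$ for $j<N$. Also $|v_N|\le\Omega|v_{N-1}|/\lambda_0$. Summing over $j$ and using Markov's inequality proves the lemma. ∎

*Proof of Theorem 4.* The spectrum of $H$ is almost surely simple. Indeed, its discriminant is a polynomial in the couplings that is nonzero for $J_i=0$ and generic $h_i$.

Introduce Majorana operators with $\sigma^x_i=i\gamma_{2i-1}\gamma_{2i}$ and $\sigma^z_i\sigma^z_{i+1}=i\gamma_{2i}\gamma_{2i+1}$. The boundary bond carries a parity-dependent sign. In each parity sector,

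$$H=i\sum_{j,k}M_{jk}\gamma_{2j-1}\gamma_{2k},\qquad A\equiv\begin{pmatrix}0&M\\M^\top&0\end{pmatrix}.$$

Here $A$ is a hopping matrix on a ring of $2L$ sites, with amplitudes $h_1,J_1,h_2,\dots$ up to signs.

Let $(u,v)/\sqrt2$ be a real unit eigenvector of $A$ with nonzero eigenvalue, so that $|u|=|v|=1$. The operator $\mathcal Q=i(\sum_ju_j\gamma_{2j-1})(\sum_kv_k\gamma_{2k})$ is conserved in that sector and squares to 1. It therefore equals $\pm1$ on each eigenstate there.

Call the bond $(j,j+1)$ *good* if, in both sectors, such an eigenvector lies within $1/10$ of one of the vectors $(e_j\pm e_{j+1})/\sqrt2$. Then $\mathcal Q$ is within $1/5$ of $\pm i\gamma_j\gamma_{j+1}$ in operator norm. Hence $|\langle i\gamma_j\gamma_{j+1}\rangle|\ge4/5$ in every eigenstate.

Fix a sector and a bond with amplitude $t\in[-W,W]$. Condition on the two adjacent amplitudes having modulus at most $\eta$. Deleting the two sites of the bond leaves an open chain $A_0$, which is independent of these three amplitudes. It is coupled to the deleted sites by a two-column matrix $B$ with $\|B\|\le\eta$. Define

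$$\Lambda=\{\lambda\in[\lambda_0,W-\lambda_0]:\|(\lambda-A_0)^{-1}B\|\le\sqrt\eta\}.$$

By Lemma 3, applied at both ends of the chain, $\mathbb E|\Lambda|\to W-2\lambda_0$ as $\eta\to0$, uniformly in $L$.

For $\lambda\in\Lambda$, the self-energy $\Sigma=B^\top(\lambda-A_0)^{-1}B$ has norm at most $\eta^{3/2}$. By the Schur complement formula, $\lambda$ is an eigenvalue of $A$ when $t$ equals

$$t_\pm(\lambda)=-\Sigma_{12}\pm\sqrt{(\lambda-\Sigma_{11})(\lambda-\Sigma_{22})}.$$

For small $\eta$ we have $\pm t_\pm\in(0,W)$. The eigenvector has the form $(a,(\lambda-A_0)^{-1}Ba)$, with $a$ close to $(1,\pm1)/\sqrt2$. Its normalisation $\varphi$ is within $1/10$ of $(e_j\pm e_{j+1})/\sqrt2$.

Each map $t_\pm$ is injective on $\Lambda$, because two orthogonal unit vectors cannot both be that close to one vector. Differentiating the eigenvalue equation gives $2\varphi_j\varphi_{j+1}t_\pm'=1$, so $|t_\pm'|\ge1$. The amplitudes $t$ that produce such an eigenvector therefore have measure at least $2|\Lambda|$. Counting both sectors, and choosing $\lambda_0$ and then $\eta$ small, we make the conditional probability that the bond is not good at most $\epsilon/8$.

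By the law of large numbers, the fraction of $h$-bonds with both neighbours at most $\eta$ tends to $(\eta/W_J)^2$. By Markov's inequality, at least a third of them are good, except with probability $\epsilon/4+o(1)$. The same argument applies to the $J$-bonds. So with probability at least $1-\epsilon$ there is $c'>0$, depending only on $\epsilon$ and $\Omega$, such that every eigenstate has

$$m\ge c',\qquad\frac1L\sum_i\langle\sigma^z_i\sigma^z_{i+1}\rangle^2\ge c'.$$

Apply subadditivity of entropy to the variables $\sigma^x_i$, and separately to $\sigma^z_1$ and the bond variables $\sigma^z_i\sigma^z_{i+1}$. With Eq. (9) this gives $\tau^\mu\le D^\mu\le1-c'/(2\ln2)+O(1/L)$ in both bases. The lower bounds follow from $D^x+D^z\ge1$, which holds at every $L$ [18]. ∎

On the line $W_V=0$, the mean distance $\langle r^x\rangle/L$ is therefore strictly below $1/2$ in the spin glass as well. Since $c$ is uniform across $W_J=W_h$, the exponent $\tau^z$ stays away from 1 at the transition. Equation (5) must then fail wherever $q$ is sufficiently small.

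## VI. Conclusions

We have determined what localisation protected order implies for the Hilbert-space anatomy of a state. The Hamming variance bounds the whole generating function of $F^z(r)$, and the bound is optimal. Equations (14) and (17) give all the relations between order, polarisation and, respectively, the IPR exponents and the Shannon dimensions. Fully localised finite-range Hamiltonians fill both regions densely. The single-length picture of Ref. [8] describes one family within them.

These results do not prove that the interacting chain (1) is many-body localised. Theorems 1 and 3 apply to its eigenstates in whichever phase they lie. The Hamiltonians that realise the allowed regions are engineered, and their range grows with the required accuracy. Theorem 4 is restricted to $W_V=0$.

Two questions follow naturally. The first is where the interacting chain lies within the allowed regions as it approaches the ergodic phase, where Eq. (13) links the critical behaviour of $q$ and $\tau^z$. The second concerns a third basis. A product of singlets has $D^x+D^y+D^z=3/2$, whereas Eq. (9) gives at least 2 for product states. Lemma 2 therefore fails for three bases, and three Shannon dimensions can witness entanglement that two cannot.

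## References

[1] D. A. Huse, R. Nandkishore, V. Oganesyan, A. Pal and S. L. Sondhi, Phys. Rev. B **88**, 014206 (2013).

[2] D. Pekker, G. Refael, E. Altman, E. Demler and V. Oganesyan, Phys. Rev. X **4**, 011052 (2014).

[3] J. A. Kjäll, J. H. Bardarson and F. Pollmann, Phys. Rev. Lett. **113**, 107204 (2014).

[4] R. Sahay, F. Machado, B. Ye, C. R. Laumann and N. Y. Yao, Phys. Rev. Lett. **126**, 100604 (2021).

[5] N. Macé, F. Alet and N. Laflorencie, Phys. Rev. Lett. **123**, 180601 (2019).

[6] S. Roy and D. E. Logan, *Fock-space anatomy of eigenstates across the many-body localisation transition*, arXiv:2106.09036.

[7] G. De Tomasi, I. M. Khaymovich, F. Pollmann and S. Warzel, Phys. Rev. B **104**, 024202 (2021).

[8] S. Roy, *Anatomy of localisation protected quantum order on Hilbert space*, arXiv:2307.06702.

[9] Y.-J. Liu and C. Cheng, *Statistical levels and spatial modes of Fock-space heterogeneity in many-body localization crossovers*, arXiv:2609.15323.

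[10] B. Saha, D. E. Logan and S. Roy, *Statistics of Fock-space correlation lengths in the many-body localised phase*, arXiv:2611.17306.

[11] T. I. Vanhala, N. Järvelin and T. Ojanen, *Bounding multifractality by observables*, arXiv:2501.17649.

[12] R. Ahlswede and I. Althöfer, J. Combin. Theory Ser. B **61**, 167 (1994).

[13] A. Montanari, Eur. Trans. Telecommun. **19**, 385 (2008); P. Raghavendra and N. Tan, Proceedings of SODA (2012).

[14] F. G. S. L. Brandão and A. W. Harrow, *Product-state approximations to quantum ground states*, arXiv:1310.0017.

[15] V. Bapst and A. Coja-Oghlan, *Harnessing the Bethe free energy*, arXiv:1504.03975.

[16] R. Schwonnek, *Additivity of entropic uncertainty relations*, arXiv:1801.04602.

[17] W. K. Wootters, Phys. Rev. Lett. **80**, 2245 (1998).

[18] H. Maassen and J. B. M. Uffink, Phys. Rev. Lett. **60**, 1103 (1988).

[19] H. Kunz and B. Souillard, Commun. Math. Phys. **78**, 201 (1980).
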